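\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\per}{\mathrm{per}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
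\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{The dimension dependence of finite-size criteria for spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a finite-size criterion for frustration-free spin systems on $\Z^D$ with threshold $\min\{1/\ell,\ \frac4\pi(D+4)/(\ell+1)^2\}$ for boxes of side $\ell$ and with an absolute prefactor. Among criteria with an absolute prefactor, this is optimal up to a constant for all $D$ and $\ell$. We also construct gapless models whose box gap approaches $1/(\ell+1)$ in high dimensions. The best dimension-independent threshold is therefore $(1+o(1))/\ell$, whatever the prefactor. This answers a question of Lemm and Xiang in the negative.
\end{abstract}

\section{Introduction}
Much of what is known about the ground states of a quantum spin system, such as exponential decay of correlations \cite{NS}, rests on a spectral gap. For frustration-free systems, a gap can be certified by one finite computation. Following Knabe \cite{K}, one shows that all large tori are uniformly gapped once the gap of an open box of side $\ell$ exceeds a threshold. Thresholds of order $\ell^{-2}$ were found by Gosset and Mozgunov \cite{GM} in one and two dimensions and by Anshu \cite{Anshu} in every dimension $D$; see \cite{LL} for general graphs.

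Lemm and Xiang \cite{LX} lowered the coefficient of $\ell^{-2}$ to $5(6/5)^D$ and asked whether it can be made independent of $D$. Tan, Zhang and Liao \cite{TZL} recently showed that the best coefficient available from the product weights of \cite{LX} is asymptotic to $eD/2$. Their lower bound concerns that weighting scheme, and it leaves the question open. \textit{Here we lower the threshold further and prove lower bounds on it that hold for every method of proof.}

The new criterion is Theorem \ref{thm:main}. Theorem \ref{thm:opt} shows that its order $\min\{1/\ell,D/\ell^2\}$ is optimal if the prefactor stays bounded below. Theorem \ref{thm:gapless} provides gapless models with large box gaps, which constrain criteria with any prefactor. They show that the coefficient of $\ell^{-2}$ must diverge with $D$, and that our dimension-independent threshold $1/\ell$ is asymptotically sharp, including its constant.

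\section{Setup and main results}
Let $D\geq2$, $\ell\geq 2$, and write $n=\ell+1$ throughout. We place a qudit $\C^d$ at each site of the torus $\Lambda_L=(\Z/L\Z)^D$ or of the box $B_\ell=\{0,\dots,\ell\}^D$. Fix a nonzero projector $h$ on $\C^d\otimes\C^d$ and let $h_{x,j}$ be its copy on the directed edge from $x$ to $x+e_j$. The periodic and open Hamiltonians are
\[
H_L^{\per}=\sum_{x\in\Lambda_L}\sum_{j=1}^D h_{x,j},\qquad H_{B_\ell}=\sum_{j=1}^D\ \sum_{x\in B_\ell:\,x_j<\ell}h_{x,j}.
\]
The \emph{gap} of a nonnegative operator is its smallest positive eigenvalue ($+\infty$ if there is none). We write $\gamma_L^\per$ and $\gamma_\ell$ for the gaps of these two Hamiltonians.

\begin{ass}\label{ass:FF}
$H_L^\per$ has a nonzero kernel for every $L\geq3$.
\end{ass}

The symbols $\lesssim$, $\gtrsim$, $\asymp$ and the letters $c,C$ refer to positive absolute constants.

\subsection{A finite-size criterion on Euclidean lattices}
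We call a pair $(a,t)$ with $a>0$ \emph{valid} for $(D,\ell)$ if, for every $d$ and every $h$ satisfying Assumption \ref{ass:FF},
\begin{equation}\label{eq:generic}
\gamma_L^\per\geq a\,(\gamma_\ell-t)\qquad\text{for all sufficiently large }L.
\end{equation}
Here $a$ is the \emph{prefactor} and $t$ the \emph{threshold}. The closest earlier results are as follows.
\begin{itemize}
\item Knabe \cite{K} obtained $t=1/\ell$ for chains. Gosset and Mozgunov \cite{GM} improved this to $6/((\ell+1)(\ell+2))$ and obtained $8/\ell^2$ for modified boxes in $D=2$.
\item Lemm \cite{L} obtained the dimension-independent threshold $1/\ell+2/\ell^2$.
\item Anshu \cite{Anshu} obtained $C_D/\ell^2$ with $C_D$ exponential in $D$.
\item Lemm and Xiang \cite{LX} obtained $t=(6/5)^D(5/\ell^2+300/\ell^3)$ and $a=(5/6)^D$ for $\ell\geq10$.
\item Tan, Zhang and Liao \cite{TZL} obtained, for $\ell\geq4(D+5)$, an absolute prefactor and a threshold with large-$\ell$ coefficient $\frac e2(D+5)^3/(D+3)^2$. They also proved that this coefficient exceeds $eD/2$ for all admissible product weights in the criterion of \cite{LX}.
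\end{itemize}
The standard obstruction is the Heisenberg ferromagnet, which gives the coefficient $\pi^2/2$ in every dimension.

Let $T_D$ be the torsional rigidity of the unit cube, that is, the integral of the solution of $-\Delta F=1$ on $(0,1)^D$ with zero boundary values. Put $\kappa_D=1/(2DT_D)$.

\begin{thm}[Finite-size criterion]\label{thm:main}
There is an absolute constant $a_*>0$ such that, under Assumption \ref{ass:FF} and for all $L>2\ell$,
\begin{equation}\label{eq:main}
\gamma_L^\per\geq a_*\left(\gamma_\ell-\min\left\{\frac1\ell,\ \frac{\kappa_D}{(\ell+1)^2}\right\}\right).
\end{equation}
Moreover, $\kappa_D\leq\frac4\pi(D+4)$.
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
 & $D=2$ & $D=3$ & $D\to\infty$\\ \hline
Lemm--Xiang \cite{LX} & 7.200 & 8.640 & $5(6/5)^D$\\
Tan--Zhang--Liao \cite{TZL} & 7.121 & 8.293 & $(1.359\ldots+o(1))D$\\
Theorem \ref{thm:main} & 7.114 & 8.264 & $\leq(1.273\ldots+o(1))D$
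\end{tabular}
\caption{The coefficient of $\ell^{-2}$ in the threshold as $\ell\to\infty$ (rounded).}
\end{table}

\begin{rmk}
We have not optimized $a_*$; the proof gives a formula for the prefactor at each $(D,\ell)$. At finite $\ell$ and small $D$, the numerically tuned thresholds of \cite{LX,TZL} can lie below the closed formula \eqref{eq:main}. Proposition \ref{prop:key} below covers their weights as well, with thresholds no larger than theirs.
\end{rmk}

\subsection{Lower bounds on the threshold}

\begin{thm}[Optimal order]\label{thm:opt}
If $(a,t)$ is valid for $(D,\ell)$ and $a\leq1$, then
\[
t\geq c\,a^2\min\{1/\ell,\ D/\ell^2\}.
\]
\end{thm}

This still allows a small threshold at the price of a tiny prefactor. The next result limits that possibility, because the box gap of a gapless model is a lower bound on every valid threshold.

\begin{thm}[Gapless models with large box gaps]\label{thm:gapless}
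There is an absolute constant $\ell_0$ such that, in each of the following cases, some finite $d$ and some $h$ satisfy Assumption \ref{ass:FF}, the bound $\gamma_L^\per\leq1-\cos(2\pi/L)$ for all $L\geq3$, and the stated bound on $\gamma_\ell$.
\begin{enumerate}[label=(\roman*)]
\item For $\ell\geq\ell_0$, $\delta>0$ and $D\geq D_0(\ell,\delta)$: $\quad\gamma_\ell\geq(1-\delta)/(\ell+1)$.
\item For all $\ell,D\geq2$: $\quad\gamma_\ell\geq c\min\{D^{1/3}\ell^{-2},\ \ell^{-4/3}\}$.
\end{enumerate}
\end{thm}

Let $t_*(D,\ell)$ be the infimum of the thresholds that are valid with some positive prefactor. Theorems \ref{thm:main} and \ref{thm:gapless} give
\begin{equation}\label{eq:sup}
\frac1{\ell+1}\leq\sup_D t_*(D,\ell)\leq\frac1\ell\qquad(\ell\geq\ell_0)
\end{equation}
and
\begin{equation}\label{eq:coeff}
cD^{1/3}\leq\ell^2\,t_*(D,\ell)\leq\tfrac4\pi(D+4)\qquad(\ell\geq\sqrt D).
\end{equation}
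Thus the question in \cite[Remark 2.4(iii)]{LX} has a negative answer, even if the prefactor and the lower-order terms in $\ell$ may depend on $D$.

\subsection{Discussion}
The proof of Theorem \ref{thm:main} follows the weighting method of \cite{GM,LX} with two changes. We control collinear edge pairs by squaring the Hamiltonian of an entire lattice line, which halves the loss incurred by the Cauchy--Schwarz step of \cite{L,LX}. We also allow mixtures of product weights, a class that contains the discrete torsion function. That the threshold of a product weight is a torsion quotient in the large-box limit was noted in \cite{TZL}.

The lower bounds come from one-particle models, which Section \ref{sec:real} turns into qudit models. In the gapless examples, each site stores a weighted patch of a scalar field and of a divergence-free flow. Edges check that overlapping patches agree, as in a higher block presentation of a subshift. The divergence condition degenerates at zero momentum, which closes the bulk gap. The norm on patches couples the two fields through a sum of $D$ one-dimensional operators. For large $D$ the mean of this sum dominates its fluctuations, and this raises the energy of every excitation that has little weight near or beyond the boundary of the box.

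\begin{rmk}
We do not determine the exponent of $D$ in \eqref{eq:coeff}: with an unrestricted prefactor, the range between $D^{1/3}$ and $D$ remains open. The local dimension of our examples grows with $D$ and $\ell$, and $D_0(\ell,\delta)$ is exponential in $\ell$.
\end{rmk}

\section{Proof of Theorem \ref{thm:main} on the finite-size criterion}
\subsection{Mixtures of product weights}
A \emph{profile} is a nonnegative function on an integer interval that is reflection symmetric and nondecreasing up to the midpoint. We extend profiles by zero. Given profiles $c_u$ on $\{0,\dots,\ell-1\}$ and $b_u$ on $\{0,\dots,\ell\}$, and a positive measure $\mu$, define
\begin{equation}\label{eq:weights}
w_{x,j}=\int c_u(x_j)\prod_{k\neq j}b_u(x_k)\,d\mu(u),\qquad m=\sum_xw_{x,1},
\end{equation}
and assume $0<m<\infty$. The overlap of two edges of $\Z^D$ is $K(e,e')=\sum_{y\in\Z^D}w_{e+y}w_{e'+y}$. Let $K_0,K_1,K_2,K_3$ be its values for equal edges, consecutive collinear edges, opposite sides of a plaquette, and adjacent sides of a plaquette, respectively. Let $K_4=m^2/(\ell n^{D-1})$.

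\begin{prop}[General gap bound]\label{prop:key}
If $K_3\geq\max\{K_1,K_2\}$ and $L>2\ell$, then
\[
\gamma_L^\per\geq\frac{K_4}{K_3}\left(\gamma_\ell-\frac{K_0-K_1}{K_4}\right).
\]
\end{prop}

For product weights, \cite[Proposition 3.1]{LX} has $K_0+K_3-2K_1$ in place of $K_0-K_1$.

\subsection{Proof of Proposition \ref{prop:key}}
As in \cite{LX}, write each profile as a nonnegative combination of indicators of centered intervals. This shows that, for fixed edge directions, $K(e,e')$ is even and nonincreasing in the modulus of each coordinate of the difference of the midpoints. Hence the overlap is at most $K_1$ for distinct edges on one line, at most $K_2$ for parallel edges on different lines, and at most $K_3$ for perpendicular edges. Equality holds whenever two distinct edges touch. Since $L>2\ell$, at most one relative lift of a pair of torus edges has nonzero overlap, so the same statements hold on $\Lambda_L$.

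For $y\in\Lambda_L$ let $W_y=\sum_ew_eh_{e+y}$. For a closed coordinate line $\lambda$ of the torus, let $H_\lambda$ be the sum of the terms on it. With $H=H_L^\per$, we claim that
\begin{equation}\label{eq:squares}
\sum_yW_y^2\leq K_3H^2-(K_3-K_1)\sum_\lambda H_\lambda^2+(K_0-K_1)H\leq K_3H^2+(K_0-K_1)H.
\end{equation}
In the middle expression, $h_eh_{e'}$ has coefficient $K_0$ if $e=e'$, coefficient $K_1$ if $e\neq e'$ lie on one line, and coefficient $K_3$ otherwise. This agrees with the left side when the edges coincide or touch. For disjoint edges it is at least the coefficient on the left, and then $h_eh_{e'}\geq0$. This proves \eqref{eq:squares}.

The lower bound is the argument of \cite[Lemma 4]{GM}. Let $\phi$ be a normalized joint eigenvector of $H$ and the translations, with energy $\gamma=\gamma_L^\per$. Then $\langle\phi,h_{x,j}\phi\rangle$ depends only on $j$. Let $Q_y$ project onto $(\ker H_{B_\ell+y})^\perp$. We have
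\[
m\gamma L^{-D}=\langle Q_y\phi,W_y\phi\rangle\leq\|Q_y\phi\|\|W_y\phi\|,\qquad
\gamma_\ell\|Q_y\phi\|^2\leq\langle\phi,H_{B_\ell+y}\phi\rangle=\ell n^{D-1}\gamma L^{-D}.
\]
Thus $\sum_y\|W_y\phi\|^2\geq K_4\gamma_\ell\gamma$. Combining this with \eqref{eq:squares} proves the proposition.\qed

\subsection{Choice of weights and conclusion}
\textit{Constant weights.} If all weights in the box equal one, then $K_0=K_4=\ell n^{D-1}$, $K_1=(\ell-1)n^{D-1}$ and $K_2=K_3=\ell^2n^{D-2}$. Proposition \ref{prop:key} gives
\[
\gamma_L^\per\geq\frac{\ell+1}{\ell}\Big(\gamma_\ell-\frac1\ell\Big).
\]
For \eqref{eq:main} we may therefore assume $\kappa_D/n^2<1/\ell$.

\textit{The constant $\kappa_D$.} The sine expansion of the Dirichlet heat kernel gives
\[
T_D=\int_0^\infty q_0(u)^D\,du,\qquad q_0(u)=\sum_{k\geq1\text{ odd}}\frac8{\pi^2k^2}e^{-\pi^2k^2u}.
\]
Here $q_0(u)$ is the probability that Brownian motion with generator $d^2/dx^2$, started uniformly in $(0,1)$, has not exited by time $u$. Each endpoint is hit with probability at most $\int_0^\infty\operatorname{erfc}(x/2\sqrt u)\,dx=2\sqrt{u/\pi}$. Hence
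\[
T_D\geq\int_0^\infty\big(1-4\sqrt{u/\pi}\big)_+^D\,du=\frac{\pi}{8(D+1)(D+2)},
\]
which gives $\kappa_D\leq\frac4\pi(D+4)$ for $D\geq2$.

\textit{Torsion weights.} For $b$ on $\{0,\dots,\ell\}$ put
\[
(Gb)(x)=b(x)-\tfrac12\big(b(x-1)+b(x+1)\big),\qquad (Ab)(x)=\tfrac12\big(b(x)+b(x+1)\big)\quad(0\leq x<\ell\text{ for }A),
\]
where in $G$ we read $b(-1)=-b(0)$ and $b(n)=-b(\ell)$. Then $G>0$ and $M:=A^*A=1-G/2$. Let $b_u=e^{-uG}\one$. The semigroup preserves positivity and $G\one=\delta_0+\delta_\ell$, so $b_u\geq0$ and $Gb_u\geq0$ pointwise. Thus $b_u$ and $c_u=Ab_u$ are symmetric and concave, and so they are profiles. Also $(1-G)b_u\geq0$ pointwise, because $b_u(1)\geq b_u(0)$.

Take $\mu$ to be Lebesgue measure on $(0,\infty)$. With subscripts indicating the coordinate acted on, the weights \eqref{eq:weights} are $w_{x,j}=(A_jf)(x)$, where
\[
f=\int_0^\infty b_u^{\otimes D}\,du=(G_1+\dots+G_D)^{-1}\one.
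\]
Let $N$ be half the adjacency matrix of the path. Then $\langle b,(M-N)b\rangle=\frac14\sum_{x=0}^{\ell-1}|b(x+1)-b(x)|^2\geq0$. For real symmetric $b,b'$ and $c=Ab$, $c'=Ab'$, all extended by zero,
\begin{gather*}
\sum_xc(x)c'(x)=\sum_xc(x)b'(x)=\langle b,Mb'\rangle,\\
\sum_xc(x)c'(x+1)=\langle b,M(1-G)b'\rangle,\qquad\sum_xb(x)b'(x+1)=\langle b,Nb'\rangle.
\end{gather*}
Here we used $\frac12(c'(x-1)+c'(x+1))=(A(1-G)b')(x)$. Consequently $K_0,K_1,K_2,K_3$ are the expectations in $f$ of $M_1$, $M_1(1-G_1)$, $M_1N_2$ and $M_1M_2$. So $K_3\geq K_2$, and the permutation symmetry of $f$ gives
\[
K_3-K_1=\tfrac12\langle G_1f,(1-G_1)f\rangle+\tfrac14\langle f,G_1G_2f\rangle\geq0.
\]

\textit{The threshold.} Put $\tau=Dn^{-D}\langle\one,f\rangle$. By symmetry, $\langle\one,G_1f\rangle=n^D/D$ and $\langle f,G_1f\rangle=\langle\one,f\rangle/D$. Cauchy--Schwarz then gives $\|G_1f\|^2\geq n^D/D^2$. Therefore
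\[
m=\langle\one,M_1f\rangle=\frac{n^D}D\Big(\tau-\frac12\Big),\qquad K_0-K_1=\langle f,G_1f\rangle-\frac12\|G_1f\|^2\leq\frac mD.
\]
Identify $b$ with a step function on $[0,n]$, extended oddly with period $2n$. Then $1-G$ is the average of the two unit shifts, and Parseval's identity yields
\begin{equation}\label{eq:q}
q(u):=\frac1n\langle\one,b_u\rangle=\sum_{k\geq1\text{ odd}}\frac8{\pi^2k^2}e^{-u(1-\cos(\pi k/n))}\geq q_0\Big(\frac u{2n^2}\Big).
\end{equation}
So $\tau=D\int_0^\infty q^D\geq n^2/\kappa_D>\ell\geq n/2$. In particular $\tau-\frac12\geq\frac\ell n\tau$, and
\[
\frac{K_0-K_1}{K_4}\leq\frac{\ell}{n(\tau-\frac12)}\leq\frac1\tau\leq\frac{\kappa_D}{n^2}.
\]

\textit{The prefactor.} We claim that $q(u)\leq\exp(-c\min\{u,\sqrt u\}/n)$. For $u\geq n^2$ this follows from $q(u)\leq e^{-2u/n^2}$. For $u<n^2$ put $y=\min\{1,u^{-1/2}\}$. The odd $k\in[ny/2,3ny/2]$ carry weight $\gtrsim1/(ny)$ in \eqref{eq:q} and have $1-\cos(\pi k/n)\geq y^2$. Hence $1-q(u)\gtrsim uy/n$, which proves the claim. It follows that
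\[
K_3\leq\|f\|^2=n^D\int_0^\infty u\,q(u)^D\,du\lesssim n^D\Big(\frac{n^2}{D^2}+\frac{n^4}{D^4}\Big).
\]
On the other hand, $K_4\geq n^D\tau^2/(2D^2)$ and $\tau\gtrsim n+n^2/D$. Thus $K_4/K_3\gtrsim1$, and Theorem \ref{thm:main} follows.\qed

\section{From one-particle models to qudits}\label{sec:real}
A \emph{one-particle model} consists of a finite-dimensional Hilbert space $\mathfrak h$ and subspaces $\cK_1,\dots,\cK_D$ of $\mathfrak h\oplus\mathfrak h$. Its energy on the box or the torus is the quadratic form
\[
\cE(\psi)=\sum_{\text{edges }(x,j)}\dist\big((\psi_x,\psi_{x+e_j}),\cK_j\big)^2=\sum_e\langle\psi,p_e\psi\rangle,\qquad\psi\in\bigoplus_x\mathfrak h,
\]
where the $p_e$ are projectors. We denote the gaps by $g_\ell$ and $g_L^\per$. The simplest case is the \emph{gradient model}, with $\mathfrak h=\C$ and each $\cK_j$ the diagonal. It has $g_\ell=1-\cos(\pi/n)$ and $g_L^\per=1-\cos(2\pi/L)$.

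\begin{prop}\label{prop:real}
There is an absolute constant $c_0>0$ with the following property. For every one-particle model there are a finite $d$ and a projector $h$ satisfying Assumption \ref{ass:FF} such that $\gamma_\ell\geq\min\{c_0,g_\ell\}$ for all $\ell$, and $\gamma_L^\per\leq g_L^\per$ for all $L\geq3$.
\end{prop}

We shall combine several families of constraints by the following observation.

\begin{lm}\label{lm:join}
Let $h_e^\alpha$ be projectors with $[h^\alpha_e,h^\beta_{e'}]=0$ whenever $\alpha\neq\beta$. Define their \emph{join} by $h_e=1-\prod_\alpha(1-h_e^\alpha)$. The gap of $H=\sum_eh_e$ is at least the smallest of the gaps of $H^\alpha=\sum_eh^\alpha_e$.
\end{lm}
\begin{proof}
The projectors onto $(\ker H^\alpha)^\perp$ commute with each other and with every $h_e$. On a joint eigenspace, either they all vanish and $H=0$, or one of them is the identity and we use $H\geq H^\alpha$.
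\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
\textit{Step 1: Fermions.} On the fermionic Fock space over $\bigoplus_x\mathfrak h$, let $h_e^F$ project onto the states with at least one particle in the range of $p_e$. This is an even operator on the modes at the two ends of $e$. On $k$ particles it is the restriction of $1-(1-p_e)^{\otimes k}$ to antisymmetric tensors. By Lemma \ref{lm:join}, the box gap of $\sum_eh_e^F$ equals $g_\ell$.

\textit{Step 2: Plaquette tests.} We attach a small clock construction, in the style of \cite{KSV}, to each plaquette. Label its corners $x_0,\dots,x_3$ cyclically, in a translation-invariant way. Add a new fermion mode at each $x_i$, and let $\alpha_i$ be the sum of its creation and annihilation operators. Add bosonic registers $s_1\in\{1,2\}$, $s_2\in\{1,2,3\}$, $s_3\in\{2,3\}$ at $x_1,x_2,x_3$. Let $U_{12}$ and $U_{23}$ be the even unitaries exchanging the indicated new modes. With $\xi$ an arbitrary state of the modes, define four even projectors:
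\begin{itemize}[nosep]
\item on $x_0x_1$, the projector $1_{s_1=1}(1-i\alpha_0\alpha_1)/2$;
\item on $x_1x_2$, the projector with kernel spanned by all $|11\rangle\xi+|22\rangle U_{12}\xi$ and $|23\rangle\xi$;
\item on $x_2x_3$, the projector with kernel spanned by all $|12\rangle\xi$ and $|22\rangle\xi+|33\rangle U_{23}\xi$;
\item on $x_3x_0$, the projector $1_{s_3=3}(1-i\alpha_0\alpha_3)/2$.
\end{itemize}
On each edge, join $h_e^F$ with the tests of all plaquettes containing that edge.

\textit{Step 3: Removing the fermionic signs.} We use auxiliary Majorana operators as in \cite{Ball,VC}. Add $D$ more modes per site, with Majorana operators $\chi_{x,\pm j}$. For $e=(x,j)$ put $u_e=i\chi_{x,j}\chi_{x+e_j,-j}$. These are commuting involutions, and they commute with all earlier operators. Every sign pattern occurs, and each joint eigenspace is a direct sum of copies of the earlier Hilbert space.

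Let $\Gamma_x$ be the parity of the earlier modes at $x$. Replace each even operator $O$ on the edge $e=(x,j)$ by
\[
\widehat O=\tfrac12(O+\Gamma_xO\Gamma_x)+\tfrac12u_e(O-\Gamma_xO\Gamma_x).
\]
This equals $O$ when $u_e=1$ and $\Gamma_xO\Gamma_x$ when $u_e=-1$, so projectors and joins are preserved. Moreover, $\widehat O$ is a sum of products of an even operator at $x$ and an even operator at $x+e_j$. A site-by-site Jordan--Wigner transformation therefore turns our edge terms into two-qudit projectors $h^{(j)}$ that depend only on the direction $j$.

Fix the signs $u$ and consider one plaquette. The common kernel of its two middle tests consists of the states
\[
|112\rangle\xi+|222\rangle\widehat U_{12}\xi+|233\rangle V\xi,\qquad V=\widehat U_{23}\widehat U_{12}.
\]
Since $V^*\alpha_3V=u_{12}u_{23}\alpha_1$, the other two tests require $u_{01}i\alpha_0\alpha_1\xi=\xi$ and $u_{12}u_{23}u_{30}i\alpha_0\alpha_1\xi=\xi$. So the four tests have a common zero mode exactly when the product of the four signs is $1$. Let $c_0\in(0,\frac12]$ be a lower bound on the gap of their sum for all sixteen sign patterns.

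If some plaquette in $B_\ell$ has sign product $-1$, the box Hamiltonian is at least $c_0$ in that sector. Otherwise $u_{xy}=\sigma_x\sigma_y$ on the box for some signs $\sigma_x$, and conjugation by $\prod_{\sigma_x=-1}\Gamma_x$ removes all $u$'s. A plaquette not contained in the box has at most one edge in it. Lemma \ref{lm:join} thus bounds the box gap below by $\min\{c_0,g_\ell\}$. On the torus, take $u\equiv1$ and restrict to the common kernel of all tests. The Hamiltonian acts there as $\sum_eh_e^F$, so $0$ and $g_L^\per$ are eigenvalues.

\textit{Step 4: One projector for all directions.} Add qubits $(x,\pm j)$ at each site. Join $h^{(j)}$ with the projector that requires $(x,j)$ and $(y,-j)$ to form a singlet, where the edge goes from $x$ to $y$. By Lemma \ref{lm:join}, the conclusions of Step 3 persist. Finally add a label $\tau(x)\in\Z_5^D$. Say that the edge from $x$ to $y$ has type $j$ if $\tau(y)-\tau(x)\in\{e_j,2e_j\}$. Let $h$ act as $h^{(j)}$ on an edge of type $j$, and as the identity on an edge without a type. The labels are conserved.

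Fix the labels in the box. If an edge has no type, the energy is at least $1$. If two edges leaving one site have the same type, the energy is at least $\frac12$, because two singlet projectors sharing one qubit have sum at most $\frac32$. In the remaining case, the two directed paths across a plaquette begin with different types. They use the same set of types, namely the support of the total label difference. Hence opposite sides have equal types, and the type of the edge $(x,j)$ depends only on $j$ and $x_j$. The sets of types used by the $D$ directions are then nonempty and pairwise disjoint, so they are singletons. The sector is thus the previous model with permuted axes, and it has the same box gap.

For every $L\geq3$ there is a closed walk of length $L$ in $\Z_5$ with steps $1$ and $2$. Using it in each coordinate gives labels on the torus for which direction $j$ has type $j$. So $0$ and $g_L^\per$ remain eigenvalues.
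\end{proof}

\section{Proof of Theorem \ref{thm:opt} on the optimal order}
\subsection{Construction of the model}
Let $N=D-1$, and let $\delta\in(0,1]$ satisfy $\delta N\geq1$. Put
\[
r=\lceil n/(\delta N)\rceil\leq n,\qquad m^2=\delta/(nr).
\]
Let $\mathfrak h$ consist of the vectors $(\phi,\omega,\sigma,\zeta_1^\pm,\dots,\zeta_N^\pm)$ with $\phi=\sigma+\sum_j(\zeta_j^+-\zeta_j^-)$, with squared norm
\[
|\phi|^2+|\omega|^2+\frac1\delta|\sigma|^2+\frac N{nr}\sum_{j,\pm}|\zeta_j^\pm|^2.
\]
Primes denote the second site of an edge. For $j\leq N$, define $\cK_j$ by $\phi=\phi'$, $\zeta_j^+=(\zeta_j^-)'$ and $\omega=\omega'=0$. Define $\cK_D$ by $\omega=m\phi$ and $\omega'=m\phi'$.

\begin{lm}\label{lm:massive}
This model has $g_L^\per\leq2\delta m^2$ and $g_\ell\gtrsim m^2$.
\end{lm}
\begin{proof}
Zero modes on the torus have $\phi=\omega=0$ and $\sum_x\sigma(x)=0$. The constant state with $\phi=\sigma=1$ and all other components zero is orthogonal to them. Per site, it has energy at most $2m^2$ and squared norm at least $1/\delta$. This proves the first bound.

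On the box, let $\nabla_j$ be the difference operator along the edges in direction $j\leq N$, and let $\|\nabla\phi\|^2=\sum_{j\leq N}\|\nabla_j\phi\|^2$. Put $\xi_j(x)=\zeta_j^+(x)-\zeta_j^-(x+e_j)$ if $x_j<\ell$, and $\xi_j(x)=0$ otherwise. With unweighted norms for the components,
\begin{equation}\label{eq:energy}
\cE(\psi)\gtrsim m^2\|\phi\|^2+\|\omega\|^2+\|\nabla\phi\|^2+\frac N{nr}\sum_j\|\xi_j\|^2.
\end{equation}
It suffices to find $\tilde\psi$ with $\cE(\psi-\tilde\psi)=0$ and $\|\tilde\psi\|^2\lesssim m^{-2}\cE(\psi)$.

Let $F(t)=\frac nr(t-\ell+r)_+$. Put $Z_j(x)=N^{-1}F(x_j)\phi(x)$ in the box and $Z_j=0$ outside it, and write $\operatorname{div}Z(x)=\sum_j(Z_j(x)-Z_j(x-e_j))$. We keep $\phi$ and $\omega$, and set
\[
\tilde\zeta_j^+(x)=Z_j(x)+\xi_j(x),\qquad\tilde\zeta_j^-(x)=Z_j(x-e_j),\qquad\tilde\sigma=\phi-\operatorname{div}Z-\sum_j\xi_j.
\]
Then $\psi-\tilde\psi$ has zero energy. By \eqref{eq:energy} and $\|\sum_j\xi_j\|^2\leq N\sum_j\|\xi_j\|^2$, the contributions of $\phi$, $\omega$ and $\xi$ to $\|\tilde\psi\|^2$ are $\lesssim m^{-2}\cE(\psi)$.

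For the other terms, we use that a function $\varphi$ on an interval of $k$ sites satisfies
\begin{equation}\label{eq:sob}
\max|\varphi|^2\leq\frac2k\sum|\varphi|^2+2k\sum|\nabla\varphi|^2.
\end{equation}
Since $\sum_{t=0}^\ell F(t)^2\leq n^2r$, applying this on each line gives
\begin{equation}\label{eq:Z}
\frac N{nr}\sum_j\|Z_j\|^2\lesssim\|\phi\|^2+\frac{n^2}N\|\nabla\phi\|^2.
\end{equation}
Next write $F(t)=t+1+G(t)$. Then $G(-1)=G(\ell)=0$, $|G|\leq n$ and $\sum_{t=0}^\ell|G(t)-G(t-1)|^2\leq n^2/r$. With $G_j=G(x_j)$,
\[
N(\operatorname{div}Z-\phi)(x)=\sum_jx_j\nabla_j\phi(x-e_j)-\sum_j\nabla_j^*(G_j\phi)(x).
\]
The first sum has squared norm at most $Nn^2\|\nabla\phi\|^2$. In the squared norm of the second, the terms with $j\neq k$ equal $\langle G_j\nabla_k\phi,G_k\nabla_j\phi\rangle$, and they also total at most $Nn^2\|\nabla\phi\|^2$. By the product rule and \eqref{eq:sob}, the $j$th diagonal term is $\lesssim\frac nr\|\phi\|^2+\frac{n^3}r\|\nabla_j\phi\|^2$. Using $n/(rN)\leq\delta$, we find
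\begin{equation}\label{eq:div}
\delta^{-1}\|\operatorname{div}Z-\phi\|^2\lesssim\|\phi\|^2+\frac{n^2}{\delta N}\|\nabla\phi\|^2.
\end{equation}
As $n^2/(\delta N)\leq nr\leq m^{-2}$, both \eqref{eq:Z} and \eqref{eq:div} are $\lesssim m^{-2}\cE(\psi)$.
\end{proof}

\subsection{Parameter choice and conclusion}
Proposition \ref{prop:real} and Lemma \ref{lm:massive} give a qudit model with $\gamma_L^\per\leq2\delta m^2$ and $\gamma_\ell\geq c_1m^2$, where $c_1\leq1$ is absolute. Given a valid pair $(a,t)$, take $\delta=c_1a/4$. If $\delta N\geq1$, then \eqref{eq:generic} forces
\[
t\geq\tfrac12c_1m^2\gtrsim\min\{\delta/n,\ \delta^2N/n^2\}.
\]
If $\delta N<1$, the qudit version of the gradient model gives $t\gtrsim n^{-2}\geq\delta N/n^2$. This proves Theorem \ref{thm:opt}.\qed

\section{Proof of Theorem \ref{thm:gapless} on gapless models}
\subsection{Construction of the patch models}
Let $\Z'=\Z+\frac12$ and $\partial F(z)=F(z+\frac12)-F(z-\frac12)$. A patch model is specified by:
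\begin{itemize}[nosep]
\item an integer $R\geq1$ and a number $\theta>0$;
\item even weights $w$ on $\Z$ and $v$ on $\Z'$, positive for $|t|<R+1$ and zero otherwise;
\item a real finite-range convolution $J$ from functions on $\Z$ to functions on $\Z'$. We put $P=\partial J$.
\end{itemize}
Let $Q=\{-R,\dots,R\}^D$ and $Q_j=Q+\{\pm\frac12e_j\}$. A vector in $\mathfrak h$ consists of a function $\eta$ on $Q$ and functions $Z_j$ on $Q_j$ such that $\sum_j\partial_jZ_j=0$ on $Q$. Extend $\eta$ by zero and put $\zeta_j=Z_j-\theta J_j\eta$ on $Q_j$. The squared norm is
\[
\sum_{t\in Q}|\eta(t)|^2\prod_kw(t_k)+\sum_j\sum_{t\in Q_j}|\zeta_j(t)|^2\,v(t_j)\prod_{k\neq j}w(t_k).
\]
The subspace $\cK_j$ is defined by $\eta(t+e_j)=\eta'(t)$ and $Z_i(t+e_j)=Z_i'(t)$ for all $i$, wherever both sides are defined. We regard the entry $t$ at the site $x$ as a value at the point $z=x+t$. Then $\cK_j$ says that neighboring patches agree on their overlap.

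\begin{lm}\label{lm:gapless}
Every patch model has $g_L^\per\leq1-\cos(2\pi/L)$.
\end{lm}
\begin{proof}
A state $\psi_x=e^{ik\cdot x}\psi_0$ has zero energy exactly when $\eta,Z_1,\dots,Z_D$ are multiples of $e^{ik\cdot t}$. For $k=0$ the divergence condition is automatic, so these $\psi_0$ form a space $S$ of dimension $D+1$. For $k=2\pi e_1/L$ it forces $Z_1=0$, and the dimension is $D$. At this momentum every nonzero $\psi_0\in S$ has Rayleigh quotient at most $\frac12|1-e^{2\pi i/L}|^2$, since $(\psi_0,\psi_0)$ lies in every $\cK_j$. The min--max principle gives the claim.
\end{proof}

\subsection{Reduction to one dimension}
For positive weights $\omega$ on an integer interval, and a vector $q$ on the same interval, define
\[
\cE_\omega(F)=\sum_x\frac{\omega_x\omega_{x+1}}{\omega_x+\omega_{x+1}}|F_{x+1}-F_x|^2,\qquad
[q]_\omega=\sup\Big\{\Big|\sum_x\bar q_xF_x\Big|:\ \sum_x\omega_xF_x=0,\ \cE_\omega(F)\leq1\Big\}.
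\]
Each summand of $\cE_\omega$ is the squared $\ell^2(\omega)$-distance of $(F_x,F_{x+1})$ from the diagonal.

Let $I=\{0,\dots,\ell\}$. For $x\in I$ put $w_x=w(\cdot-x)$ and $v_x=v(\cdot-x)$, and let $1_x$ be the indicator of the support of $w_x$. Set $\rho=\sum_{x\in I}w_x$ and $\sigma=\sum_{x\in I}v_x$. The \emph{hosts} of $z\in\Z\cup\Z'$ are the $x\in I$ with $|z-x|<R+1$. They form an interval, which we weight by $\omega^z_x=w_x(z)$ if $z\in\Z$ and by $\omega_x^z=v_x(z)$ if $z\in\Z'$. Let $\lambda>0$ be a lower bound on the gaps of all the forms $\cE_{\omega^z}$ on $\ell^2(\omega^z)$.

For $f$ on $\{-R,\dots,\ell+R\}$, extended by zero, let $\|f\|^2=\sum|f|^2$ and $\|f\|_\rho^2=\sum\rho|f|^2$. Summing only over points that have a host, define
\begin{align*}
\cD(f)&=\sum_{z\in\Z'}\frac{|\partial(\rho f)(z)|^2}{\sigma(z)},&
\cP(f)&=\Real\sum_{x\in I}\sum_{z\in\Z}w_x(z)\overline{f(z)}\,P(1_xf)(z),\\
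\cC_v(f)&=\sum_{z\in\Z'}\big[x\mapsto\partial(w_xf)(z)\big]^2_{\omega^z},&
\cC_w(f)&=\sum_{z\in\Z}\big[x\mapsto P^{\mathsf T}(w_xf)(z)\big]^2_{\omega^z},
\end{align*}
where $P^{\mathsf T}$ is the transposed convolution.

\begin{prop}[Box gap of a patch model]\label{prop:patch}
Suppose that for some $\nu,\mu>0$ and all $f$,
\begin{equation}\label{eq:1D}
\cD(f)+\nu\cP(f)-\frac{\nu^2}{4\theta^2D}\|f\|_\rho^2\geq\mu\big(\cC_v(f)+\theta^2\cC_w(f)\big).
\end{equation}
Then, with a constant $C_J$ depending only on $J$,
\[
\sqrt{g_\ell}\geq\Big(\frac1\lambda+\frac1\mu\Big)^{-1/2}-\sqrt{2D}\,\eps_R,\qquad\eps_R^2=\frac{C_J\theta^2}{w(R)}\max_{|t|\geq R-C_J}v(t).
\]
\end{prop}

\begin{proof}
\textit{Tensor structure.} Let $\cU=\bigoplus_{x\in I}\ell^2(w_x)$ and $\cV=\bigoplus_{x\in I}\ell^2(v_x)$. Grouping entries by $z$, both spaces carry the form $\bigoplus_z\cE_{\omega^z}$. Its kernel $\cU^0\subset\cU$ consists of the host-independent functions $f$, with norm $\|f\|_\rho$. The maps $\partial:\cV\to\cU$ and $P:\cU\to\cU$ act host by host, the latter by zero extension and restriction.

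In the variables $(\eta,\zeta)$, the one-particle space of the box is the kernel of
\[
\cL:\ \cX=\cU^{\otimes D}\oplus\bigoplus_j\big(\cU^{\otimes(j-1)}\otimes\cV\otimes\cU^{\otimes(D-j)}\big)\to\cU^{\otimes D},\qquad\cL(\eta,\zeta)=\sum_j(\theta P_j\eta+\partial_j\zeta_j).
\]
Let $\cE_0$ be the form on $\cX$ obtained by summing the one-dimensional forms over all tensor factors. Its edge terms are the squared distances from the subspaces $\cK_j^0$ on which $\eta$ and $\zeta$, rather than $\eta$ and $Z$, agree on overlaps. Let $\Pi$ project onto its kernel $\cX^0$. We use the same letter for the one-dimensional kernel projectors, of which $\Pi$ is the tensor product on each summand. Then $\cE_0(\psi)\geq\lambda\|(1-\Pi)\psi\|^2$.

For $f\in\cU^0$, summation by parts gives $\|\Pi\partial^*f\|^2=\cD(f)$. Likewise, $\cC_v(f)$ and $\cC_w(f)$ are the squared norms of $(1-\Pi)\partial^*f$ and $(1-\Pi)P^*f$ dual to the one-dimensional forms. Let $\varphi\in(\cU^0)^{\otimes D}$, and let a superscript $j$ denote a form acting on the $j$th factor. Since the other factors lie in $\cU^0$, we have $(1-\Pi)P_j^*\varphi=((1-\Pi)P^*)_j\varphi$, and similarly for $\partial^*$. Cauchy--Schwarz gives, for all $\psi\in\cX$,
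\[
|\langle(1-\Pi)\cL^*\varphi,\psi\rangle|^2\leq\cE_0(\psi)\sum_j(\cC_v^j+\theta^2\cC_w^j)(\varphi).
\]
On the other hand, completing the square gives
\[
\|\Pi\cL^*\varphi\|^2=\sum_j\cD^j(\varphi)+\theta^2\Big\|\sum_j(\Pi P^*)_j\varphi\Big\|^2\geq\sum_j(\cD^j+\nu\cP^j)(\varphi)-\frac{\nu^2}{4\theta^2}\|\varphi\|^2.
\]
Applying \eqref{eq:1D} in each factor, we conclude that
\begin{equation}\label{eq:angle}
|\langle(1-\Pi)\cL^*\varphi,\psi\rangle|^2\leq\mu^{-1}\|\Pi\cL^*\varphi\|^2\,\cE_0(\psi).
\end{equation}

\textit{A subspace of high energy.} The form $\cD$ is positive definite, so $\Pi\cL^*$ is injective on $(\cU^0)^{\otimes D}$. Let $\mathcal Y$ consist of those $\psi\in\ker\cL$ for which $\Pi\psi=\Pi\cL^*\varphi$ with some $\varphi\in(\cU^0)^{\otimes D}$. Its codimension in $\ker\cL$ is at most
\[
N_0=\dim\cX^0-(\dim\cU^0)^D.
\]
For $\psi\in\mathcal Y$, the identity $\cL\psi=0$ gives $\|\Pi\psi\|^2=-\langle(1-\Pi)\cL^*\varphi,\psi\rangle$. By \eqref{eq:angle}, $\|\Pi\psi\|^2\leq\cE_0(\psi)/\mu$. Hence
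\begin{equation}\label{eq:Y}
\|\psi\|^2\leq(1/\lambda+1/\mu)\,\cE_0(\psi)\qquad(\psi\in\mathcal Y).
\end{equation}

\textit{Comparison with the true energy.} Take a pair in $\cK_j$ and view its components as functions of $z$. For $i\neq j$, the functions $\zeta_i$ and $\zeta_i'$ agree on the overlap. For $i=j$ they differ by $\theta J_j(\eta'-\eta)$. The difference $\eta'-\eta$ is supported on the two extreme layers, where the weight in direction $j$ is $w(R)$. So the distance of the pair from $\cK_j^0$ is at most $\eps_R$ times its norm. Projecting each $(\psi_x,\psi_{x+e_j})$ onto $\cK_j$ and summing over edges gives
\begin{equation}\label{eq:compare}
\cE_0(\psi)^{1/2}\leq\cE(\psi)^{1/2}+\sqrt{2D}\,\eps_R\|\psi\|.
\end{equation}

Finally, fields $\eta$ on $B_\ell+Q$ and $Z_j$ on $B_\ell+Q_j$ have $\dim\cX^0$ entries in total. The divergence condition on $B_\ell+Q$ consists of $(\dim\cU^0)^D$ equations. Its solutions restrict injectively to zero modes of $\cE$. Thus the first $N_0$ eigenvalues of $\cE$ vanish. By \eqref{eq:Y}, \eqref{eq:compare} and the min--max principle, all the others obey the asserted bound.
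\end{proof}

In both applications, $\eps_R\to0$ as $R\to\infty$ with the other parameters fixed. We choose $R$ last.

\subsection{Parameters for part (i)}
Let $\eps\in(0,\frac1{16}]$ and $k=\lceil n/\eps\rceil$. For $|t|<R+1$ take
\[
w(t)=\eps^{|t|},\qquad v(t)=\eps^{2|t|-1},\qquad\text{and let}\qquad Pf(z)=f(z)-\frac1k\sum_{i=1}^kf(z+i).
\]
Since $P$ annihilates constants, it has the form $\partial J$. Take $\theta^2=\eps^{k+1}$, $\nu=6$ and any $D\geq9/\theta^2$. Write $\|f\|_I^2=\sum_{z\in I}|f(z)|^2\leq\|f\|_\rho^2$.

Each $\cE_{\omega^z}$ is a sum of rank-one projectors. Every interior host has a neighbor whose weight is at most $\eps$ times its own. Hence the corresponding unit vectors have a tridiagonal Gram matrix with off-diagonal entries at most $\sqrt\eps$ in modulus. So we may take $\lambda=1-2\sqrt\eps$.

\textit{The left side of \eqref{eq:1D}.} For integers $\ell<z\leq\ell+R$, summing the geometric series for $\rho$ and $\sigma$ gives
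\[
|\partial(\rho f)(z+\tfrac12)|\,\sigma(z+\tfrac12)^{-1/2}\geq(1-\eps)|f(z)|-2\eps|f(z+1)|.
\]
The mirror image holds for $z<0$. By the triangle inequality in $\ell^2$,
\begin{equation}\label{eq:Dlow}
\cD(f)\geq(1-6\eps)\big(\|f\|^2-\|f\|_I^2\big).
\end{equation}
Since $\frac1k\sum_{i=1}^k|f(z+i)|\leq\|f\|/\sqrt k$ and $\sum\rho\leq2n$, we also have $\cP(f)\geq\frac12\|f\|_\rho^2-\eps\|f\|^2$. So the left side of \eqref{eq:1D} is at least $(1-12\eps)(\|f\|^2+\|f\|_\rho^2)$.

\textit{The right side.} By the definition of $\lambda$, for $\omega=\omega^z$,
\begin{equation}\label{eq:L2}
\lambda[q]_\omega^2\leq\sum_x\frac{|q_x|^2}{\omega_x}-\frac{|\sum_xq_x|^2}{\sum_x\omega_x}.
\end{equation}
For $z\in\Z'$ with host $x$, let $z_{\rm in}$ and $z_{\rm out}$ be the points $z\pm\frac12$ nearer to and farther from $x$. Then
\[
|\partial(w_xf)(z)|\,v_x(z)^{-1/2}\leq|f(z_{\rm in})|+\eps|f(z_{\rm out})|.
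\]
For fixed $x$, the squares of these numbers sum to at most $(1+\eps)^2(\|f\|^2+|f(x)|^2)$. Hence \eqref{eq:L2} and \eqref{eq:Dlow} give
\[
\lambda\,\cC_v(f)\leq(1+\eps)^2\big(n\|f\|^2+\|f\|_I^2\big)-\cD(f)\leq(1+C\eps)\big(\ell\|f\|^2+2\|f\|_I^2\big).
\]
Within its support, $w$ changes by a factor at most $\eps^{-k}$ over $k$ steps. So \eqref{eq:L2} also gives $\lambda\,\cC_w(f)\leq4\eps^{-k}\|f\|_\rho^2$, and thus $\theta^2\cC_w(f)\leq8\eps\|f\|_\rho^2$.

For small $\eps$, inequality \eqref{eq:1D} therefore holds with $\mu=(1-C\sqrt\eps)/\ell$, uniformly in $R$. For large $R$, Proposition \ref{prop:patch} gives $g_\ell\geq(1-C\sqrt\eps)/(\ell+1)$. Part (i) follows from Lemma \ref{lm:gapless} and Proposition \ref{prop:real}, with $\ell_0=1/c_0$.\qed

\subsection{Parameters for part (ii)}
Put
\[
r=\lceil\ell/\sqrt D\rceil,\qquad s=\lceil(r\ell^2)^{1/3}\rceil\geq r.
\]
Then $s^{-2}\asymp\min\{D^{1/3}\ell^{-2},\ell^{-4/3}\}$, so we need $g_\ell\gtrsim s^{-2}$. If $s>\ell/4$, the gradient model suffices. Assume $s\leq\ell/4$ and $R\geq3\ell$. Let $\hat w(t)=e^{-(|t|-s)_+/r}$ for real $t$. For $|t|<R+1$ take
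\[
w(t)=\hat w(t),\qquad v(t)=\begin{cases}1,&|t|<s,\\ \frac rs\,\hat w(t)^{3/2},&|t|>s.\end{cases}
\]
Take $J=-\partial$, $\theta^2=rs$ and $\nu=\delta s/r$, where $\delta$ is a small absolute constant.

We call $[-s,\ell+s]$ the \emph{core}, and the closure of its complement the \emph{exterior}. Define
\[
p(z)=e^{-\dist(z,\core)/r},\qquad y(z)=\min\{r,\#\text{hosts of }z\},\qquad\beta=\frac sr\,y\sqrt p.
\]
On the core $\beta=s$, and everywhere $\rho\lesssim\beta$. The values of $\beta$ at neighboring points with hosts are comparable, and the same is true of $y$. We compare both sides of \eqref{eq:1D} with
\[
\cN(f)=\sum_\Z\beta|f|^2+s^2\sum_{\Z'}\beta|\partial f|^2.
\]
Since $\cN(f)\geq\sqrt{w(R)}\|f\|^2$, any error bounded by an $R$-independent multiple of $w(R)\|f\|^2$ is $o(1)\cN(f)$ as $R\to\infty$.

\begin{lm}\label{lm:left}
For small $\delta$ and large $R$, the left side of \eqref{eq:1D} is $\gtrsim\delta s^{-2}\cN(f)$.
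\end{lm}
\begin{proof}
\textit{The exterior.} For integers $\ell+s\leq z\leq\ell+R$, geometric sums give
\[
\rho(z)\asymp yp,\qquad\sigma(z+\tfrac12)\asymp\frac rs\,yp^{3/2},\qquad\sum_{z'>z}\sigma(z')\lesssim y\,\sigma(z+\tfrac12),\qquad|\partial\rho(z+\tfrac12)|\leq p,
\]
with $y$ and $p$ evaluated at $z$. In particular $\rho^2/\sigma\asymp\beta$. The weighted Hardy inequality \cite{Copson} states that, for positive numbers $\alpha_i$,
\[
\sum_k\alpha_k\frac{|F_1+\dots+F_k|^2}{(\alpha_1+\dots+\alpha_k)^2}\leq4\sum_k\frac{|F_k|^2}{\alpha_k}.
\]
Apply it with $\alpha=\sigma$ and $F=\partial(\rho f)$, counting inward from the far end. Together with its mirror image, this bounds the first sum in
\begin{equation}\label{eq:hardy}
\sum_{\ext}\beta y^{-2}|f|^2+\sum_\ext\beta|\partial f|^2\lesssim\cD(f).
\end{equation}
The bound on the second sum then follows from the product rule for $\partial(\rho f)$ and $|\partial\rho|\lesssim\rho/y$.

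\textit{The core.} Let $\hat\rho=\sum_{x\in I}\hat w(\cdot-x)$ on $\Z$, extended to $\Z'$ by linear interpolation. Removing the truncation and summing by parts gives
\[
\cP(f)=\sum_{\Z'}\hat\rho\,|\partial f|^2-\frac12\sum_\Z(\partial^2\hat\rho)|f|^2+o(1)\cN(f).
\]
By telescoping, $-\partial^2\hat\rho(z)=\chi(z)+\chi(\ell-z)$, where $\chi(z)=\hat w(z)-\hat w(z+1)$. We have $\chi\geq0$ on $z\geq-s$, and $|\chi|\lesssim p/r$ on $z<-s$. Also $\sum_\core\chi\geq\frac12$. Since $\beta y^{-2}\geq sp/r^2$, inequality \eqref{eq:hardy} controls the negative terms, and
\[
\nu\cP(f)\geq\nu\cQ(f)-C\delta\,\cD(f)-o(1)\cN(f),\qquad\cQ(f)=\sum_\core\hat\rho\,|\partial f|^2+\frac12\sum_\core\chi|f|^2.
\]
On the core, $\hat\rho(z)\gtrsim\min\{s,r+\dist(z,\ext)\}$. As $s/r\asymp\ell^2/s^2$, this gives
\[
\sum_\core1/\hat\rho\lesssim\ell/s+\log(s/r)\lesssim\ell/s.
\]
Since $\min_\core|f|^2\leq4\cQ(f)$, Cauchy--Schwarz yields $\max_\core|f|^2\lesssim(\ell/s)\cQ(f)$. Using also $\hat\rho\gtrsim r$, the core part of $s^{-2}\cN(f)$ is $\lesssim(s/r)\cQ(f)$. The exterior part is $\lesssim\cD(f)$ by \eqref{eq:hardy}, because $y\leq s$. Hence $\cD+\nu\cP\gtrsim\delta s^{-2}\cN$ for small $\delta$ and large $R$.

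Finally, $r^2D\geq\ell^2$ gives
\[
\frac{\nu^2}{4\theta^2D}\|f\|_\rho^2\lesssim\frac{\delta^2s}{r\ell^2}\cN(f)\lesssim\delta^2s^{-2}\cN(f),
\]
which is absorbed for small $\delta$.
\end{proof}

\begin{lm}\label{lm:right}
One may take $\lambda\gtrsim s^{-2}$. For large $R$, $\cC_v(f)+\theta^2\cC_w(f)\lesssim\cN(f)$.
\end{lm}
\begin{proof}
Fix $z$, let $T$ be its set of hosts, and write $\omega=\omega^z$. The weights do not increase away from a host $x_*$ nearest to $z$. For $x\neq x_*$, let $x'$ be the neighbor of $x$ toward $x_*$, and let $T_x$ be the set of hosts at or beyond $x$. Write $\omega(\cdot)$ and $q(\cdot)$ for sums over sets. Then $\omega(T_x)\lesssim s\omega_x$. If $F_{x_*}=0$, it follows that
\[
\|F\|_\omega^2=\sum_{x\neq x_*}\omega(T_x)\big(|F_x|^2-|F_{x'}|^2\big)\lesssim s\,\cE_\omega(F)^{1/2}\|F\|_\omega.
\]
This proves the claim about $\lambda$. Summation by parts also gives
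\begin{equation}\label{eq:flux}
[q]_\omega^2\leq2\sum_{x\neq x_*}\frac{|Y_x|^2}{\omega_x},\qquad Y_x=q(T_x)-q(T)\frac{\omega(T_x)}{\omega(T)}.
\end{equation}
We have $\omega(T_x)/\omega(T)\lesssim\hat w(z-x)/p(z)$. This is trivial for $|z-x|\leq s$. Otherwise it follows by sliding $T_x$ inward as far as the hosts and the exponential part of the weight allow. We also have $\sum_{x\in T}\hat w(z-x)^2/\omega_x\lesssim\beta(z)$. So \eqref{eq:flux} yields the implication
\begin{equation}\label{eq:rule}
|q(T')|\leq A\max_{x\in T'}\hat w(z-x)\ \text{ for all intervals }T'\subset T\quad\Longrightarrow\quad[q]_\omega^2\lesssim A^2\beta(z).
\end{equation}

For $\cC_v$, write
\[
\partial(w_xf)(z)=\partial w_x(z)\,f(z-\tfrac12)+w_x(z+\tfrac12)\,\partial f(z).
\]
The first term telescopes in $x$, so \eqref{eq:rule} applies with $A\lesssim|f(z-\frac12)|+s|\partial f(z)|$. Thus $\cC_v\lesssim\cN$.

For $\cC_w$, write
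\[
\partial^2(w_xf)(z)=w_x(z)\,\partial^2f(z)+\sum_\pm\partial w_x(z\pm\tfrac12)\,\partial f(z\pm\tfrac12)+\partial^2w_x(z)\,f(z).
\]
The first term is proportional to $\omega$ and has zero seminorm. By \eqref{eq:rule} and $\theta^2\leq s^2$, the middle terms contribute $\lesssim\cN(f)$ to $\theta^2\cC_w(f)$.

It remains to treat $q_x=\partial^2w_x(z)$. Telescoping gives $|Y_x|\lesssim\hat w(z-x)/r+w(R)$ for every $x$. If $|z-x|<s$, then $z$ lies in the core and only the ends of $I$ contribute, so $|Y_x|\lesssim\chi(z)+\chi(\ell-z)$. Therefore
\[
[q]_\omega^2\lesssim p(z)/r+s\,1_\core(z)\big(\chi(z)^2+\chi(\ell-z)^2\big)+nw(R).
\]
Since $\sum\chi^2\lesssim1/r$, the contribution to $\theta^2\cC_w(f)$ is
\[
\lesssim s\sum p|f|^2+s^2\max_\core|f|^2+o(1)\cN(f).
\]
Where $y=r$ we have $sp\leq\beta$, and where $y<r$ we have $p\lesssim w(R)$. Hence the first term is $\lesssim\cN(f)$ for large $R$. The second is $\lesssim\cN(f)$ by \eqref{eq:sob} on an interval of $s$ sites in the core.
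\end{proof}

Lemmas \ref{lm:left} and \ref{lm:right} give \eqref{eq:1D} with $\mu\gtrsim s^{-2}$. For large $R$, Proposition \ref{prop:patch} yields $g_\ell\gtrsim s^{-2}$. Together with Lemma \ref{lm:gapless} and Proposition \ref{prop:real}, this proves part (ii) of Theorem \ref{thm:gapless}.\qed

\end{document}
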